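\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}
\title{\Large\bf A short proof of the criterion for Arveson's version of the
Gauss-Bonnet-Chern formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhang and Zhu proved that the curvature invariant and the Euler
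characteristic of a quotient of $H_d^2\otimes\C^N$ agree exactly when the
corresponding submodule is locally algebraic. Their proof rests on the
Greene-Richter-Sundberg theorem on boundary values of inner multipliers. We give
a short, self-contained proof that uses neither that theorem nor inner
multipliers. The curvature is computed on one complex line at a time, by the Wold
decomposition and Parseval's identity. The same argument works in infinitely many
variables.
\end{abstract}

\noindent{\bf Key Words:} Drury-Arveson module, curvature invariant, Euler
characteristic, locally algebraic submodules, Wold decomposition

\section{Introduction}

The Drury-Arveson space $H_d^2$ is the Hilbert space of holomorphic functions on
the unit ball $\B_d\subset\C^d$ with kernel
$\KK_\lambda(z)=(1-\langle z,\lambda\rangle)^{-1}$. Put
$\PP_d=\C[z_1,\dots,z_d]$. Throughout, $N$ is finite and
$\M\subseteq H_d^2\otimes\C^N$ is a submodule, that is, a closed subspace
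invariant under $\PP_d$. Let $Q$ be the orthogonal projection onto $\M^\perp$,
and set
$$
S_i=QM_{z_i}|_{\M^\perp},\qquad
S(\lambda)=\sum_i\bar\lambda_iS_i,\qquad
\Delta=\Big(I-\sum_iS_iS_i^*\Big)^{1/2}.
$$
Arveson \cite{Ar2} attached two numbers to $\M^\perp$. The first is analytic. For
$\lambda\in\B_d$ let
$$
\kappa(\lambda)=(1-|\lambda|^2)\,
\tr\big(\Delta(I-S(\lambda)^*)^{-1}(I-S(\lambda))^{-1}\Delta\big).
$$
With $\sigma_d$ the normalized surface measure, the \emph{curvature invariant} is
\begin{equation}\label{defK}
K(\M^\perp)=\int_{\partial\B_d}\lim_{r\to1^-}\kappa(r\xi)\,d\sigma_d(\xi).
\end{equation}
The limit exists almost everywhere by \cite[Theorem A]{Ar2}; a short proof is
included in Remark \ref{radial}. The second number is algebraic. The
$\PP_d$-module
$$
\mathbb M=\operatorname{span}\{p(S_1,\dots,S_d)\Delta h:\ p\in\PP_d,\ h\in\M^\perp\}
$$
is finitely generated, so it has a free resolution
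\begin{equation}\label{res}
0\to\PP_d^{\beta_n}\to\cdots\to\PP_d^{\beta_1}\to\mathbb M\to0 .
\end{equation}
The \emph{Euler characteristic} is $\chi(\M^\perp)=\sum_k(-1)^{k+1}\beta_k$.

The equality $K(\M^\perp)=\chi(\M^\perp)$ is Arveson's version of the
Gauss-Bonnet-Chern formula. It was proved for graded submodules in
\cite[Theorem B]{Ar2}, and for submodules generated by polynomials by Fang
\cite{Fa1}. Wang, Zhang and Zhu \cite{WZZ} determined exactly when it holds. To
state their answer, for a linear space $V$ of $\C^N$-valued functions on the ball
write
$$
E_\lambda V=\{f(\lambda):f\in V\},\qquad \fd(V)=\max_\lambda\dim E_\lambda V,
$$
and let $\operatorname{mp}(V)$ be the set of points where the maximum is attained.

\begin{defn}
We call $\M$ \emph{locally algebraic} if, for some
$\lambda_0\in\operatorname{mp}(\M)$, the space $E_{\lambda_0}\M$ is spanned by the
values at $\lambda_0$ of finitely many polynomials belonging to $\M$.
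\end{defn}

\begin{thm}[\cite{WZZ}]\label{main}
Let $\M$ be any submodule of $H_d^2\otimes\C^N$. Then
$K(\M^\perp)=\chi(\M^\perp)$ if and only if $\M$ is locally algebraic.
\end{thm}

Our purpose is to give a simpler proof. The theorem follows quickly from the two
identities
\begin{equation}\label{two}
K(\M^\perp)=N-\fd(\M),\qquad \chi(\M^\perp)=N-\fd(\M\cap\PP_d^N),
\end{equation}
and we prove both from the definitions. The difficulty lies in the first. We
average $\kappa$ over circles in the complex line through a unit vector $\xi$.
This brings in high powers of $\langle z,\xi\rangle$, and multiplication by these
powers suppresses every function that vanishes on the line. What remains is a
shift-invariant subspace of the Hardy space of the disc, where the answer can be
read off from an orthonormal basis.

\begin{rem}
Both identities in \eqref{two} are known. Our contribution is the proof, chiefly
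that of Proposition \ref{slice}.
\begin{itemize}
\item[(1)] The first identity is due to Greene, Richter and Sundberg
\cite[Theorem 5.2]{GRS}. It is quoted, and adapted to the present form, in
\cite{WZZ}, and the later papers \cite{BJ,WZZ2} also rely on \cite{GRS}. The proof
in \cite{GRS} uses the representation of $\M$ by an inner multiplier \cite{MT}, a
pluriharmonic majorant, a weak-type maximal inequality for Kor\'anyi regions, and
boundary uniqueness in the ball. None of these is needed here. Our Lemma
\ref{powers} plays the role of \cite[Proposition 2.4]{GRS}, which finds the
boundary limit of $\|\KK_\lambda f\|/\|\KK_\lambda\|$.
\item[(2)] That $\chi$ is the rank of $\mathbb M$ is a key observation of
\cite{WZZ}, and a form of the second identity appears in
\cite[Section 2]{WZZ2}. Both papers proceed by a two-case cofactor computation,
which we replace by one exact sequence.
\item[(3)] The wandering subspace argument in one variable is classical
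\cite{Ha}, and the curvature for $d=1$ was computed by Parrott \cite{Pa}. Related
curvature formulas for the fiber dimension on the Hardy spaces of the polydisc and
the ball are due to Fang \cite{Fa2} and Cheng \cite{Ch}.
\end{itemize}
\end{rem}

The criterion was extended in \cite{WZZ} to the Drury-Arveson space $H^2$ in
infinitely many variables, with asymptotic versions of $K$ and $\chi$. Our proof
covers this case as well.

\begin{thm}[\cite{WZZ}]\label{maininf}
Let $\M$ be any submodule of $H^2\otimes\C^N$. Then $K(\M^\perp)=N-\fd(\M)$, and
$K(\M^\perp)=\chi(\M^\perp)$ if and only if $\M$ is locally algebraic.
\end{thm}

Section 2 contains the proof of Theorem \ref{main}. Section 3 recalls the
asymptotic invariants and proves Theorem \ref{maininf}.

\section{The Gauss-Bonnet-Chern formula in finitely many variables}

We use three basic facts about $H_d^2$; see \cite{Ar1}. The monomials form an
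orthogonal basis, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Unitary changes of
variables preserve the norm. The operator $I-\sum_iM_{z_i}M_{z_i}^*$ is the
projection onto the constants. In particular, multiplication by
$\langle z,\lambda\rangle$ has norm at most $|\lambda|$. We identify $\C^N$ with
the constant functions, and $e_1,\dots,e_N$ denotes any orthonormal basis of
$\C^N$.

\begin{lem}\label{kappa}
We have $\ran\Delta=Q\,\C^N$, and for $\lambda\in\B_d$,
\begin{equation}\label{kform}
\kappa(\lambda)=(1-|\lambda|^2)\sum_{j=1}^N\|Q(\KK_\lambda e_j)\|^2 .
\end{equation}
Consequently $N-\dim E_\lambda\M\le\kappa(\lambda)\le N$.
\end{lem}

\begin{proof}
Since $\M$ is invariant, $S_iQ=QM_{z_i}$ and $S_i^*=M_{z_i}^*|_{\M^\perp}$. Hence
$$
\Delta^2=Q\Big(I-\sum_iM_{z_i}M_{z_i}^*\Big)\Big|_{\M^\perp}=JJ^*,
\qquad\text{where } J=Q|_{\C^N}:\C^N\to\M^\perp .
$$
As $J$ has finite rank, $\ran\Delta=\ran J$. With $B=(I-S(\lambda))^{-1}$ we have
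$$
\tr(\Delta B^*B\Delta)=\tr(BJJ^*B^*)=\sum_j\|BQe_j\|^2,
$$
and $BQe_j=\sum_nQ(\langle z,\lambda\rangle^ne_j)=Q(\KK_\lambda e_j)$. This gives
\eqref{kform}.

Each number $(1-|\lambda|^2)\|Q(\KK_\lambda e_j)\|^2$ lies in $[0,1]$. It equals
$1$ when $e_j\perp E_\lambda\M$, because then $\KK_\lambda e_j\perp\M$. Choosing
$\{e_j\}$ to contain a basis of $(E_\lambda\M)^\perp$ gives the bounds.
\end{proof}

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, and $\mu$
normalized arc length. For $\xi\in\partial\B_d$ and $w\in\mathbb D$ write
$$
u(z)=\langle z,\xi\rangle,\qquad f_\xi(w)=f(w\xi),\qquad
\nu(\xi)=\max_{w\in\mathbb D}\dim E_{w\xi}\M .
$$

\begin{lem}\label{powers}
For every $f\in H_d^2\otimes\C^N$, the slice $f_\xi$ belongs to
$H^2(\mathbb D)\otimes\C^N$, and
$$
\lim_{k\to\infty}\|u^kf\|=\|f_\xi\|.
$$
\end{lem}

\begin{proof}
After a unitary change of variables, $u=z_1$. If $f=\sum_\alpha z^\alpha c_\alpha$
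with $c_\alpha\in\C^N$, then
$$
\|z_1^kf\|^2=\sum_\alpha\|c_\alpha\|^2\,
\frac{(k+\alpha_1)!\,\prod_{i\ge2}\alpha_i!}{(k+|\alpha|)!}.
$$
The fraction equals $1$ if $z^\alpha$ is a power of $z_1$, and otherwise decreases
to $0$ as $k\to\infty$. By dominated convergence, the sum tends to
$\sum_n\|c_{(n,0,\dots,0)}\|^2=\|f_\xi\|^2$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{slice}
For every $\xi\in\partial\B_d$,
$$
\lim_{r\to1^-}\int_{\mathbb T}\kappa(r\zeta\xi)\,d\mu(\zeta)=N-\nu(\xi).
$$
\end{prop}

\begin{proof}
Put $a_k=\sum_j\|Q(u^ke_j)\|^2$. Since
$\KK_{r\zeta\xi}=\sum_kr^k\bar\zeta^{\,k}u^k$, Lemma \ref{kappa} and Parseval's
identity on $\mathbb T$ give
\begin{equation}\label{abel}
N-\nu(\xi)\le\int_{\mathbb T}\kappa(r\zeta\xi)\,d\mu(\zeta)
=(1-r^2)\sum_{k\ge0}r^{2k}a_k .
\end{equation}
The right side is an Abel mean of the bounded sequence $(a_k)$. It therefore
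suffices to prove that $\limsup_ka_k\le N-\nu(\xi)$.

Let $\LL$ be the closure of $\{f_\xi:f\in\M\}$ in $H^2(\mathbb D)\otimes\C^N$. It
is invariant under multiplication by $w$, because $(uf)_\xi=wf_\xi$. Fix $n\ge0$
and $f\in\M$. Since $u^kf\in\M$, Lemma \ref{powers} gives
$$
\|Q(u^{n+k}e_j)\|\le\|u^k(u^ne_j-f)\|\longrightarrow\|w^ne_j-f_\xi\|
\qquad(k\to\infty).
$$
Take the infimum over $f$, square, and sum over $j$. For every $n$ we obtain
\begin{equation}\label{compare}
\limsup_{k\to\infty}a_k\le\sum_j\operatorname{dist}(w^ne_j,\LL)^2
=N-\sum_j\|P_\LL(w^ne_j)\|^2 .
\end{equation}

Let $\{\theta_i\}_{i\in\Lambda}$ be an orthonormal basis of $\LL\ominus w\LL$.
Multiplication by $w$ is an isometry and $\bigcap_kw^k\LL=\{0\}$. So, by the Wold
decomposition, $\{w^k\theta_i:k\ge0,\ i\in\Lambda\}$ is an orthonormal basis of
$\LL$. Writing $\hat\theta_i(k)\in\C^N$ for the Taylor coefficients of $\theta_i$,
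we get
$$
\sum_j\|P_\LL(w^ne_j)\|^2=\sum_{i,j,k}|\langle w^ne_j,w^k\theta_i\rangle|^2
=\sum_{i\in\Lambda}\sum_{k=0}^n\|\hat\theta_i(k)\|^2 .
$$
As $n\to\infty$, this increases to $\sum_i\|\theta_i\|^2=\#\Lambda$. By
\eqref{compare}, $\Lambda$ is finite and $\limsup_ka_k\le N-\#\Lambda$.

Finally, for $f\in\M$, expand $f_\xi$ in the same basis and evaluate at
$w\in\mathbb D$. This shows that
$f(w\xi)\in\operatorname{span}\{\theta_i(w):i\in\Lambda\}$. Hence
$\nu(\xi)\le\#\Lambda$, and the required inequality follows.
\end{proof}

By a \emph{minor} of a space $V$ of $\C^N$-valued functions we mean a minor of a
matrix whose columns belong to $V$; the minor of order $0$ is $1$. By linear
algebra at each point, $\fd(V)$ is the largest order of a minor of $V$ that is not
identically zero.

\begin{lem}\label{curv}
$K(\M^\perp)=N-\fd(\M)$.
\end{lem}

\begin{proof}
Let $D\not\equiv0$ be a minor of $\M$ of order $\fd(\M)$, and let $q$ be a nonzero
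homogeneous term of its Taylor series. If $q(\xi)\ne0$, then $D_\xi\not\equiv0$,
so $\nu(\xi)=\fd(\M)$. The zero set of $q$ is a cone of Lebesgue measure zero, so
$\nu=\fd(\M)$ almost everywhere on $\partial\B_d$. Since $0\le\kappa\le N$,
bounded convergence, the rotation invariance of $\sigma_d$ and Proposition
\ref{slice} yield
\begin{align*}
K(\M^\perp)&=\lim_{r\to1^-}\int_{\partial\B_d}\kappa(r\xi)\,d\sigma_d(\xi)\\
&=\lim_{r\to1^-}\int_{\partial\B_d}\int_{\mathbb T}
\kappa(r\zeta\xi)\,d\mu(\zeta)\,d\sigma_d(\xi)=N-\fd(\M).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{euler}
Let $\A=\M\cap\PP_d^N$. Then $\chi(\M^\perp)=N-\fd(\A)$.
\end{lem}

\begin{proof}
Since $\ran\Delta=Q\,\C^N$ and $p(S_1,\dots,S_d)Qe_j=Q(pe_j)$, we have an exact
sequence of $\PP_d$-modules
$$
0\longrightarrow\A\longrightarrow\PP_d^N\stackrel{Q}{\longrightarrow}
\mathbb M\longrightarrow0 .
$$
Tensoring with the field of fractions $\mathbb F=\C(z_1,\dots,z_d)$ preserves
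exactness. Applied to \eqref{res} and to this sequence, it gives
$$
\chi(\M^\perp)=\dim_{\mathbb F}(\mathbb F\otimes_{\PP_d}\mathbb M)
=N-\dim_{\mathbb F}\operatorname{span}_{\mathbb F}\A .
$$
The last dimension is the largest order of a nonzero minor of $\A$, which is
$\fd(\A)$.
\end{proof}

We can now prove Theorem \ref{main}, in the three-part form given in \cite{WZZ}.

\begin{thm}\label{three}
For a submodule $\M$ of $H_d^2\otimes\C^N$, the following are equivalent:
\begin{itemize}
\item[(1)] $K(\M^\perp)=\chi(\M^\perp)$;
\item[(2)] there are finitely many polynomials in $\M$ whose values span
$E_\lambda\M$ for all $\lambda$ in some nonempty open set
$U\subseteq\operatorname{mp}(\M)$;
\item[(3)] $\M$ is locally algebraic.
\end{itemize}
\end{thm}

\begin{proof}
Put $l=\fd(\M)$. By Lemmas \ref{curv} and \ref{euler}, statement (1) means that
$\fd(\A)=l$.

(1)$\Rightarrow$(2): Choose $p_1,\dots,p_l\in\A$ whose matrix has a minor
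$D\not\equiv0$ of order $l$, and let $U$ be the subset of the ball where $D\neq0$.
For $\lambda\in U$, the vectors $p_1(\lambda),\dots,p_l(\lambda)$ are independent
and lie in $E_\lambda\M$, which has dimension at most $l$. So they span it, and
$\lambda\in\operatorname{mp}(\M)$.

(2)$\Rightarrow$(3): Take any $\lambda_0\in U$.

(3)$\Rightarrow$(1): We have
$l=\dim E_{\lambda_0}\M=\dim E_{\lambda_0}\A\le\fd(\A)\le l$.
\end{proof}

\begin{rem}\label{radial}
For completeness, we check that the limit in \eqref{defK} exists almost
everywhere. The argument is the one-operator case of a construction used in
\cite{Ar2,MT}. Fix $\xi$, let $T$ be multiplication by $u$, and put $P=I-Q$. The
positive contraction $TPT^*$ has range in $\M$, so we may define
$G=(P-TPT^*)^{1/2}$. Since $T^*(\KK_{w\xi}e_j)=\bar w\KK_{w\xi}e_j$, formula
\eqref{kform} gives
$$
N-\kappa(w\xi)=(1-|w|^2)\sum_j\|P(\KK_{w\xi}e_j)\|^2
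=\sum_j\|G(\KK_{w\xi}e_j)\|^2 .
$$
Thus each $w\mapsto G(\KK_{w\xi}e_j)$ is a bounded antiholomorphic function on
$\mathbb D$ with values in a separable Hilbert space. By Fatou's theorem
\cite[Chapter V]{SF}, such a function has radial limits in norm almost everywhere.
So for each $\xi$, the limit $\lim_{r\to1^-}\kappa(r\zeta\xi)$ exists for almost
every $\zeta\in\mathbb T$. Fubini's theorem and rotation invariance finish the
argument.
\end{rem}

\section{The Gauss-Bonnet-Chern formula in infinitely many variables}

Let $\B$ be the open unit ball of $\ell^2$, and let $H^2$ be the Hilbert space on
$\B$ with kernel $\KK_\lambda(z)=(1-\langle z,\lambda\rangle)^{-1}$. We regard
$\B_m$ as a subset of $\B$ and put $\PP_\infty=\bigcup_m\PP_m$. For a
$\PP_\infty$-submodule $\M\subseteq H^2\otimes\C^N$, define $Q$, $S_i$, $\Delta$,
$\kappa$, $\fd$ and local algebraicity as before, with sums over $i$ taken in the
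strong operator topology.

Let $K_m(\M^\perp)$ be the integral \eqref{defK} taken over $\partial\B_m$. Let
$\chi_m(\M^\perp)$ be the Euler characteristic of the $\PP_m$-module generated by
$\ran\Delta$. The asymptotic invariants of \cite{WZZ} are
$$
K(\M^\perp)=\lim_{m\to\infty}K_m(\M^\perp),\qquad
\chi(\M^\perp)=\lim_{m\to\infty}\chi_m(\M^\perp).
$$
The proof below also shows that these limits exist.

\begin{proof}[Proof of Theorem \ref{maininf}]
The three facts at the start of Section 2 hold for $H^2$. The first two follow
from the form of the kernel, and the third from
$M_{z_i}M_{z_i}^*z^\alpha=(\alpha_i/|\alpha|)z^\alpha$ for $\alpha\ne0$. If
$\lambda\in\B_m$ and $\xi\in\partial\B_m$, then $\langle z,\lambda\rangle$ and $u$
are polynomials. For such $\lambda$ and $\xi$, the proofs of Lemma \ref{kappa},
Lemma \ref{powers}, Proposition \ref{slice} and Remark \ref{radial} apply without
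change, since none of them depends on the number of variables.

Now run the proof of Lemma \ref{curv} with the minors restricted to $\B_m$, and
the proof of Lemma \ref{euler} over $\PP_m$. They give
$$
K_m(\M^\perp)=N-\max_{\lambda\in\B_m}\dim E_\lambda\M,\qquad
\chi_m(\M^\perp)=N-\fd(\M\cap\PP_m^N).
$$
A nonzero minor of $\M$ is continuous on $\B$, so it cannot vanish on the dense
set $\bigcup_m\B_m$. A minor of $\A=\M\cap\PP_\infty^N$ is formed from finitely
many polynomials, and these lie in $\PP_m^N$ for large $m$. Hence, for all large
$m$,
$$
K_m(\M^\perp)=N-\fd(\M),\qquad \chi_m(\M^\perp)=N-\fd(\A).
$$
These are therefore the values of $K(\M^\perp)$ and $\chi(\M^\perp)$. The proof of
Theorem \ref{three} uses only these two identities and the continuity of minors.
So its three statements are equivalent for submodules of $H^2\otimes\C^N$ as well.
\end{proof}

\end{document}
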